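# Simplex equations and coherent moves of plabic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrylenko, Semenyakin and Zenkevich identified the classical Bazhanov–Sergeev solution of the tetrahedron equation with four mutations of a planar network, up to a gauge transformation fixed by hand. We remove this ambiguity for all reduced networks in a disk, in both the classical and the quantum case. Each trivalent vertex carries one canonical pair, each move acts by an explicit local unitary operator, and we prove that every closed sequence of moves acts as the identity. It follows that the sequence of four mutations solves the operator tetrahedron equation exactly, and so does its analogue for wires of any thickness. A single mutation, taken with two two-moves, solves the four-simplex equation. The same proof gives a quiver solving the tetrahedron equation for every simple Lie group.

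## 1 Introduction

The Yang–Baxter equation is the first of a family of consistency conditions, one in each dimension. The next is the tetrahedron equation [Z]

$$R_{234}R_{134}R_{124}R_{123}=R_{123}R_{124}R_{134}R_{234},\tag{1.1}$$

where each pair of indices carries a copy of a space $V$, and $R_{ijk}$ acts in $V_{ij}\otimes V_{ik}\otimes V_{jk}$. After it comes the four-simplex equation [BSt]

$$B_{2345}B_{1345}B_{1245}B_{1235}B_{1234}=B_{1234}B_{1235}B_{1245}B_{1345}B_{2345},\tag{1.2}$$

where each triple carries a space $W$, and $B_{ijkl}$ acts in $W_{ijk}\otimes W_{ijl}\otimes W_{ikl}\otimes W_{jkl}$.

It was shown in [GSZ] that the classical Lax operator of [BS] is the transfer matrix of a small planar network. The tetrahedron transformation is then a sequence of four four-moves (mutations) and eight two-moves. The moves, however, determine the weights only up to gauge transformations on internal edges. The authors of [GSZ] chose monomial formulas for the gauge part. They then had to correct the result by a further gauge transformation, adapted to this one sequence.

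Quantization was posed in [GSZ] as a problem. Sun and Yagi [SY] carried it out for three quivers, called triangle, square and butterfly. Operators with one Weyl pair per crossing were found in [IKT1, IKT2, IKSTY], by a separate construction for each quiver.

Here we treat all reduced networks and all sequences of moves at once.

- **Coherence (Theorem 1).** The moves lift to local unitary operators, and to canonical maps of corner variables, which satisfy *all* relations between moves, with no gauge corrections and no phases.
- **Tetrahedron equation (Theorem 2).** Equation (1.1) follows for an infinite family of blocks, including that of [GSZ].
- **Four-simplex equation (Theorem 3).** One four-move and two two-moves solve (1.2). The classical map has a $3\times3$ Lax matrix.

The main idea is to pass to the conjugate surface of [GK]. There a two-move is one flip of a triangulation. We realize a four-move as two flips times one quantum dilogarithm of the face variable. The ten-term relation between moves then splits into three pentagons for the flips and one for the faces.

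Several ingredients are known. Attaching a canonical pair to each triangle is due to Kashaev [K]. Franco [F] related his coordinates to dimer weights and asked how the quantization appears in dimer models. Pentagon and ten-term relations were used to solve (1.1) and (1.2) in [SBBMS, KS]; see also [M, DS, DM, S, SSWY, Y]. These works are the closest to Section 4. Galashin [G] observed that a flip of a three-dimensional zonotopal tiling consists of three plabic moves, which suggests our operator $B$. The generators of the relations between moves were found by Balitskiy and Wellman [BW].

Section 2 defines the operators, Section 3 proves coherence, and Section 4 derives the simplex equations. Appendix A classifies the two-moves that satisfy the pentagon relation. The monomial two-move of [GSZ] is not among them.

## 2 Networks and their transformations

### 2.1 Strands and corner variables

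Let $G$ be a reduced plabic graph in a disk [P], with trivalent internal vertices. Boundary leaves play no role and are ignored. Strands (zig-zag paths) turn left at white vertices and right at black ones. We number the boundary vertices clockwise and give each strand the number of its endpoint. A face is labelled by the set of strands that have it on their left.

We use the following facts from [OPS, G]. Three different strands $i<j<k$ pass through each vertex, and the corners which they cut off follow clockwise in this order. We denote the vertex by $\circ ijk$ or $\bullet ijk$, and an edge by its two strands. The corner $m$ lies in a face $I\cup\{m\}$ at a white vertex, and in a face $I\cup\{i,j,k\}\setminus\{m\}$ at a black one. Here $I$ depends only on the vertex.

Every move involves four strands. Calling them $1<2<3<4$, it is one of the following moves or an inverse:

$$\begin{aligned}
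T&:\ \circ123,\ \circ134\ \to\ \circ124,\ \circ234,\\
\bar T&:\ \bullet124,\ \bullet234\ \to\ \bullet123,\ \bullet134,\\
Q&:\ \bullet123,\ \bullet134,\ \circ124,\ \circ234\ \to\ \bullet124,\ \bullet234,\ \circ123,\ \circ134 .
\end{aligned}\tag{2.1}$$

The first two are the two-moves. The four-move $Q$ replaces a face $I\cup\{1,3\}$ by $I\cup\{2,4\}$. We omit the common part $I$ of face labels, and write $T_{ijkl}$, $Q_{ijkl}$, etc. when the strands are $i<j<k<l$.

Orient each edge along its larger strand. Then $\circ ijk$ has incoming edges $ij,jk$ and outgoing edge $ik$, while at $\bullet ijk$ all three are reversed. This is a perfect orientation.

Attach variables $q_v,p_v$ to each vertex $v$. At a white vertex the passages $ij\to ik$ and $jk\to ik$ have weights $e^{q}$ and $e^{p}$. At a black vertex the passages $ik\to ij$ and $ik\to jk$ have weights $e^{-q}$ and $e^{-p}$. For both colours, the logarithmic weights of the corners, passed counterclockwise around $v$, are

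$$c_{v,i}=q_v,\qquad c_{v,j}=p_v-q_v,\qquad c_{v,k}=-p_v .$$

The logarithmic weight of any path is thus a linear form. In particular, the face variable $x_I$ is the sum of the corners in the face $I$.

Put $\epsilon_v=1$ for white vertices and $\epsilon_v=-1$ for black ones. Define a skew form on linear forms by $\langle p_v,q_v\rangle=\epsilon_v$, with different vertices orthogonal. Up to an overall sign, $\frac12\langle\ ,\ \rangle$ is the Poisson bracket of corner variables in [GSZ].

### 2.2 Quantum dilogarithms

Let $H_G$ be the $L^2$ space in the variables $q_v$, and let $p_v=\frac{\epsilon_v}{2\pi i}\,\partial/\partial q_v$. Then $[y,z]=\langle y,z\rangle/2\pi i$ for real linear forms $y,z$. Fix continuous functions $\varphi,\psi:\mathbb R\to U(1)$ such that

$$\begin{aligned}
\varphi(y)\varphi(z)&=\varphi(z)\varphi(y+z)\varphi(y)&&\text{if }\langle y,z\rangle=1,\\
\psi(y)\psi(z)&=\psi(z)\psi(y+z)\psi(y)&&\text{if }\langle y,z\rangle=-2 .
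\end{aligned}\tag{2.2}$$

Faddeev's quantum dilogarithm

$$\Phi_b(z)=\exp\Big(\frac14\int_{\mathbb R+i0}\frac{e^{-2izt}}{\sinh(bt)\sinh(t/b)}\frac{dt}{t}\Big),\qquad b>0,$$

is unimodular on $\mathbb R$ and satisfies the first relation [FKV]. Inverting that relation, we see that one may take

$$\varphi(z)=\Phi_{b'}(z),\qquad \psi(z)=\Phi_b(z/\sqrt2)^{-1},\tag{2.3}$$

with independent $b$ and $b'$. The choice $\varphi=1$ is also allowed.

In the classical theory $\varphi(z)$ and $\psi(z)$ are replaced by canonical maps

$$y\mapsto y+\langle y,z\rangle f(z)\qquad\text{for all linear forms }y.\tag{2.4}$$

For $\varphi$ we take $f(z)=\log(1+e^z)$ or $f=0$. For $\psi$ we take $f(z)=-\frac12\log(1+e^z)$.

Relations (2.2) hold for these maps. Indeed, for the two logarithmic choices both sides fix the forms orthogonal to $y,z$, and send $(Y,Z)=(e^y,e^z)$ to $\big(Y(1+Z),\,Z/(1+Y+YZ)\big)$. The proofs below use only linear substitutions, commutativity and (2.2), so they cover both theories.

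### 2.3 Flips and moves

Replace each vertex $ijk$ by a triangle with vertices $i,j,k$. Orient it in this order if it is white, and oppositely if it is black. Gluing the triangles along the edges of $G$ gives an oriented triangulated surface, the conjugate surface of $G$.

The two-moves are flips of this triangulation. We need two more flips, at the edges $14$ and $23$ respectively:

$$F:\ \circ124,\ \bullet134\ \to\ \circ123,\ \bullet234,\qquad\quad
\bar F:\ \bullet123,\ \circ234\ \to\ \circ134,\ \bullet124 .$$

Perform both on the square in (2.1). The old edge $12$ now runs from $\bullet124$ to $\circ123$, and the old edge $34$ from $\bullet234$ to $\circ134$. The result is exactly the square produced by $Q$.

Each of the flips $T,\bar T,F,\bar F$ involves each of the triples $123,124,134,234$ once. For all four we use the same linear relations,

$$q_{124}=q_{123}+q_{134},\qquad q_{234}=q_{134},\qquad p_{124}=p_{123},\qquad p_{134}=p_{123}+p_{234},\tag{2.5}$$

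solved for the new variables. In each case the substitution of the $q$'s has determinant $\pm1$, so it defines a unitary operator $M$. Relations (2.5) imply

$$p_{123}\,dq_{123}+p_{134}\,dq_{134}=p_{124}\,dq_{124}+p_{234}\,dq_{234}.$$

For each of the four flips this says that $\sum\epsilon_vp_v\,dq_v$ is preserved. Hence $M$ also realizes the substitution of the $p$'s.

The operator of a flip, denoted by the same letter as the flip, is

$$M\varphi(g),\qquad g=q_{123}+p_{234},\tag{2.6}$$

where $g$ is expressed through the old variables by (2.5). For $\varphi=\Phi_{b'}$ the operator $T$ is, up to conventions, Kashaev's flip operator [K].

The operator of the four-move is

$$Q=F\bar F\,\psi(x),\qquad x=q_{124}+(p_{234}-q_{234})-p_{134}+(p_{123}-q_{123}),\tag{2.7}$$

where $x$ is the variable of the central face $13$. Inverse moves act by inverse operators.

**Lemma 1.**

(a) *A flip $K$ preserves the weight of every path between its four legs. That is, $K^{-1}y'K=y$, where $y$ and $y'$ are the weights before and after the flip.*

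(b) *Let $x_{12},x_{23},x_{34},x_{14}$ be the contributions of the square to the adjacent faces, and let primes refer to the new square. The operator $F\bar F$ realizes*

$$x'=-x,\quad x'_{12}=x_{12},\quad x'_{34}=x_{34},\quad x'_{14}=x_{14}+x,\quad x'_{23}=x_{23}+x,\tag{2.8}$$

*and*

$$\langle x_{12},x\rangle=\langle x_{34},x\rangle=-2,\qquad \langle x_{14},x\rangle=\langle x_{23},x\rangle=2 .\tag{2.9}$$

(c) *The classical moves preserve the transfer matrix, and $Q$ acts on face weights by mutation.*

**Proof.** (a) Paths between legs are generated by the four strand segments. Up to sign, their weights are $z_m=\sum_v\epsilon_vc_{v,m}$, summed over the two vertices. Counting an absent corner as zero, (2.5) gives

$$c_{123,m}+c_{134,m}=c_{124,m}+c_{234,m}\qquad\text{for every }m.$$

For each of the four flips this is the equality $z'_m=z_m$.

Let $m,m'$ be the two strands that do not run along the flipped edge. In all four cases $g=-z_m-z_{m'}$. The forms $z_m,z_{m'}$ are single corners at different vertices, so they commute with $g$. For each of the other two strands, the two vertices contribute $1$ and $-1$ to the pairing with $g$. Thus $\varphi(g)$ commutes with all path weights.

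(b) Summing corners gives the following table. The form $x'$ is (2.7) written in the primed variables.

| face | before | after |
|---|---|---|
| $12$ | $q_{234}-p_{123}$ | $q'_{134}-p'_{124}$ |
| $34$ | $q_{134}-p_{124}$ | $q'_{234}-p'_{123}$ |
| $14$ | $p_{134}-q_{134}-p_{234}$ | $q'_{123}+p'_{124}-q'_{124}$ |
| $23$ | $q_{123}+p_{124}-q_{124}$ | $p'_{134}-q'_{134}-p'_{234}$ |

These forms, and $x$, are path weights. By (a), only the linear parts of $F$ and $\bar F$ act on them:

$$\begin{aligned}
&q'_{123}=q_{124}-q_{134},&&q'_{234}=q_{134},&&p'_{123}=p_{124},&&p'_{234}=p_{134}-p_{124},\\
&q'_{124}=q_{123}+q_{234},&&q'_{134}=q_{234},&&p'_{124}=p_{123},&&p'_{134}=p_{123}+p_{234}.
\end{aligned}$$

Substitution gives (2.8). The pairings (2.9) are read off from the table.

(c) For two-moves use (a). For $Q$ write $X=e^x$, and similarly for the other faces. By (2.4), (2.8) and (2.9),

$$X'=X^{-1},\qquad \frac{X'_{12}}{X_{12}}=\frac{X'_{34}}{X_{34}}=1+X,\qquad \frac{X'_{14}}{X_{14}}=\frac{X'_{23}}{X_{23}}=\frac{X}{1+X}.$$

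This is the mutation. The matrices of paths from the incoming legs $13,24$ to the outgoing legs $13,24$, before and after the move, are

$$\begin{pmatrix}(X_{23}X_{34})^{-1}&X_{34}^{-1}\\ X_{12}(1+X)&(X_{14}X_{34})^{-1}\end{pmatrix},\qquad
\begin{pmatrix}X'_{12}X'_{14}&(1+1/X')/X'_{34}\\ X'_{12}&X'_{12}X'_{23}\end{pmatrix}.$$

They are equal because $XX_{12}X_{23}X_{34}X_{14}=1$. The weight of the flow with two paths is minus the determinant, so it is preserved too. ∎

For $\psi$ as in (2.3), the operator $Q$ acts on face variables by the monomial map (2.8) and conjugation with a quantum dilogarithm. This is the quantum mutation of [FG].

## 3 Relations between moves

A list $(A_1,\dots,A_n)$ denotes transformations in the order in which they are performed. We write $\sim$ when two lists give the same operator $A_n\cdots A_1$.

The *mirror* of a list is obtained by exchanging the colours and reading it backwards. This exchanges $T\leftrightarrow\bar T$ and $F\leftrightarrow\bar F$, and takes $Q$ to $Q$. It leaves (2.5) unchanged and changes the sign of $\langle\ ,\ \rangle$.

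### 3.1 Pentagons

**Lemma 2.** *In each row below the two lists give the same operator. The same holds for the mirrors of these rows.*

| | initial triangles | three flips | two flips |
|---|---|---|---|
| $P_0$ | $\circ123,\circ134,\circ145$ | $T_{1234},T_{1245},T_{2345}$ | $T_{1345},T_{1235}$ |
| $P_1$ | $\bullet123,\circ234,\circ245$ | $\bar F_{1234},\bar F_{1245},T_{1345}$ | $T_{2345},\bar F_{1235}$ |
| $P_2$ | $\circ123,\circ135,\bullet145$ | $T_{1235},F_{1245},F_{2345}$ | $F_{1345},T_{1234}$ |
| $P_3$ | $\circ124,\bullet134,\circ345$ | $\bar F_{1345},T_{1245},F_{1235}$ | $F_{1234},\bar F_{2345}$ |

**Proof.** In each row the two lists end with the same three triangles. The formulas

$$q_{ijk}=\alpha_j-\alpha_k,\qquad p_{ijk}=\beta_j-\beta_i$$

solve (2.5) simultaneously for all five quadruples.

In each row, the pairs $jk$ of the initial triangles form a tree on $\{2,3,4,5\}$, and the pairs $ij$ form a tree on $\{1,2,3,4\}$. Hence arbitrary initial values extend to a solution of this form. Both lists of linear flips read off this same solution, so their linear parts coincide. These parts are substitution operators, so no phase arises.

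On this solution $g_{ijkl}=(\beta_k-\alpha_k)-(\beta_j-\alpha_j)$. Therefore

$$g_{1234}=g_{1235}=:y,\qquad g_{1345}=g_{2345}=:z,\qquad g_{1245}=y+z .$$

In the initial variables these forms are:

| | $y$ | $z$ | $\langle y,z\rangle$ |
|---|---|---|---|
| $P_0$ | $q_{123}-p_{123}+p_{134}$ | $q_{134}-p_{134}+p_{145}$ | $1$ |
| $P_1$ | $q_{123}+p_{234}$ | $q_{234}-p_{234}+p_{245}$ | $1$ |
| $P_2$ | $q_{123}-p_{123}+p_{135}$ | $q_{135}-q_{145}-p_{135}+p_{145}$ | $1$ |
| $P_3$ | $q_{124}-q_{134}-p_{124}+p_{134}$ | $q_{134}+p_{345}$ | $-1$ |

Move all linear operators to the left and cancel them. In rows $P_0,P_1,P_2$ the remaining identity is (2.2). In row $P_3$ it is (2.2) with $y$ and $z$ exchanged.

In a mirror row the linear parts are the inverses of the same maps. The order of the arguments is reversed and the form changes sign, so (2.2) applies again. ∎

### 3.2 Decagons

Consider the graph with vertices $\bullet123,\bullet134,\bullet145,\circ124,\circ135,\circ234,\circ245$. Its internal faces are $13$ and $14$.

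**Lemma 3.** *On this graph*

$$(Q_{1234},T_{1235},Q_{1245},T_{1345},Q_{2345})\sim(T_{2345},Q_{1345},T_{1245},Q_{1235},T_{1234}).\tag{3.1}$$

*The mirror relation also holds.*

**Proof.** By Lemma 1(a), a factor $\psi$ can be moved to the right through the earlier flips, its argument changing by their linear parts. Each side thus becomes a product of flips times a product of $\psi$'s. We compare these products separately.

*Faces.* On the left, the four-moves are made at the faces $13,14,24$. The first argument is $x_{13}$. By (2.8), the faces $14$ and $24$ then carry $x_{13}+x_{14}$ and $-x_{13}$. In $Q_{1245}$ the face $24$ plays the role of $23$ in (2.8), so its variable becomes $x_{14}$. The three arguments are therefore $x_{13}$, $x_{13}+x_{14}$, $x_{14}$.

On the right, the four-moves are made at $14$ and then at $13$. In $Q_{1345}$ the face $13$ plays the role of $12$ and is unchanged. The arguments are $x_{14}$, $x_{13}$.

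By (2.9), $\langle x_{13},x_{14}\rangle=-2$. The two products of $\psi$'s agree by (2.2).

*Flips.* We follow triangles individually, since two of them may have the same name at an intermediate stage. Flips on disjoint pairs of triangles commute. The left side is

$$(F_{1234},\bar F_{1234},T_{1235},F_{1245},\bar F_{1245},T_{1345},F_{2345},\bar F_{2345}).$$

After the first flip, $\bar F_{1234},\bar F_{1245},T_{1345}$ act on $\bullet123,\circ234,\circ245$ and their successors. The flips $T_{1235},F_{1245},F_{2345}$ act on the disjoint triple $\circ123,\circ135,\bullet145$ and its successors. Grouping these flips and applying $P_1$ and $P_2$ gives

$$(F_{1234},\ T_{2345},\bar F_{1235},\ F_{1345},T_{1234},\ \bar F_{2345}).$$

Here $\bar F_{2345}$ acts on the triangle $\bullet234$ made by $F_{1234}$ and the triangle $\circ345$ made by $T_{2345}$. The flips $T_{2345}$ and $F_{1345}$ act on initial triangles only. The outputs of $\bar F_{1235}$ and $T_{1234}$ are not used again. So the list can be reordered as

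$$(T_{2345},F_{1345},\ F_{1234},\bar F_{2345},\ \bar F_{1235},T_{1234}).$$

Applying $P_3$ to the middle pair gives

$$(T_{2345},\ F_{1345},\bar F_{1345},\ T_{1245},\ F_{1235},\bar F_{1235},\ T_{1234}).$$

These are the flips of the right side of (3.1).

*Mirror.* For the flips use the mirrors of $P_1,P_2,P_3$. The central face variable has the same expression before and after $Q$, and $x'=-x$. So the mirror replaces the arguments of $\psi$ by their negatives, reverses their order, and changes the sign of the form. The condition in (2.2) is again satisfied. ∎

### 3.3 Coherence

We use the following result.

**Theorem ([BW, Theorem 1.1(2) and Section 4]).** *Reduced trivalent plabic graphs with a given decorated strand permutation are connected by moves. Their graph of moves becomes simply connected once discs are glued along the following cycles:*

- *four-cycles of two moves in disjoint parts of the graph;*
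- *five-cycles of white or of black two-moves, in a subgraph with five legs;*
- *ten-cycles of alternating four-moves and two-moves, in a subgraph for the top cell of $\mathrm{Gr}(2,5)$ or $\mathrm{Gr}(3,5)$.*

**Theorem 1.** *Let $G$ and $G'$ be reduced trivalent plabic graphs with the same decorated strand permutation. The unitary operator $H_G\to H_{G'}$ obtained by multiplying (2.6) and (2.7) along a sequence of moves does not depend on the sequence. The same is true of the classical canonical map, which moreover preserves the transfer matrix.*

**Proof.** It suffices to check the three kinds of cycles. Moves in disjoint parts act on different variables and commute.

In each of the other cycles, every triple of the five strands meets at a vertex at some stage. The global numbering of these strands therefore agrees with their cyclic order around the subgraph. Rename them $1<\dots<5$.

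The five-cycles are then $P_0$ and its mirror. The top cell of $\mathrm{Gr}(2,5)$ has exactly ten trivalent graphs, two for each triangulation of a pentagon. These are the ten graphs visited in (3.1). The case of $\mathrm{Gr}(3,5)$ is the mirror one. Lemmas 2 and 3 apply, and the last assertion is Lemma 1(c). ∎

## 4 Simplex equations from cluster algebra

### 4.1 Tetrahedron equation

As in [GSZ], a word in letters $s_i,\bar s_i$ defines a network of horizontal lines. The letter $s_i$ is a vertical edge joining a black vertex on line $i$ to a white vertex on line $i+1$. The letter $\bar s_i$ has the opposite colours. Right-moving strands cross at the letters $s_i$, and left-moving strands at the letters $\bar s_i$.

Let $w_m\in S_{2m}$ exchange the first and last $m$ letters, keeping the order within each half. A *block* is the network of any shuffle of two words:

- a reduced word for $w_m$ in the letters $s_i$;
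- a reduced word in the letters $\bar s_i$, either for $w_m$ or for the identity.

For $m=1$ the block $s_1$ gives the triangle quiver. The block $s_1\bar s_1$ gives the butterfly quiver and the Lax operator of [BS, GSZ].

Fix a block, and let $V$ be the $L^2$ space of its vertices. In a reduced wiring diagram, replace each wire by $m$ lines and each crossing by the block. The resulting graph is reduced, because strands moving in the same direction cross at most once. Its strand permutation depends only on the permutation of wires. Number the boundary starting from the upper right corner. Let $R$ be the operator on $V^{\otimes3}$ that Theorem 1 assigns to the passage from the diagram $121$ to the diagram $212$.

**Theorem 2.** *For every block and all $\varphi,\psi$ satisfying (2.2), the unitary operator $R$ solves (1.1). So does the corresponding classical map.*

**Proof.** Consider a place in a four-wire diagram where a braid move can be made. The right-moving strands leaving this place never cross each other again, and neither do the left-moving ones. All right-moving strands have smaller numbers than all left-moving ones. So the order of the strands at this place is the same as in the isolated three-wire diagram.

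Our operators depend only on the colours and on this order. Hence the braid move of the wires $i<j<k$ acts as $R_{ijk}$. Exchanging distant crossings is an isotopy and acts trivially.

The two sides of (1.1) now come from two sequences of moves with the same initial and final graph. Theorem 1 applies. ∎

For the block $s_1\bar s_1$, the three wires carry the strands $(3,6)$, $(2,5)$, $(1,4)$. The three blocks, from left to right in the diagram $121$, are

$$\{\bullet236,\circ235,\circ256,\bullet356\},\quad\{\bullet136,\circ134,\circ146,\bullet346\},\quad\{\bullet125,\circ124,\circ145,\bullet245\}.$$

The diagram $212$ has vertices with the same names. The twelve moves of [GSZ] give

$$R=\bar T_{2346}^{-1}\,T_{1345}^{-1}\,Q_{2345}^{-1}\,\bar T_{3456}\,T_{1234}\,Q_{2456}\,Q_{1235}\,T_{1456}\,\bar T_{1236}\,Q_{1256}\,T_{1246}\,\bar T_{1356}.$$

Let $x_a,x_b,x_c$ be the variables of the central faces of the three blocks, and $x_0$ that of the face between them. Moving the $\psi$'s to the right with (2.8), we obtain

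$$R=K\;\psi(-x_b)^{-1}\,\psi(x_0+x_c)\,\psi(x_0+x_a)\,\psi(x_0).\tag{4.1}$$

Here $K$ is a product of sixteen flips, and it acts linearly on path weights. For $\varphi=1$ it is just a linear substitution of variables.

Classically, the face weights undergo the four mutations of [GSZ]. The map therefore agrees with the Bazhanov–Sergeev transformation up to gauge, and it satisfies (1.1) on all corner variables without any gauge correction.

### 4.2 Four-simplex equation

Let $W_{ijk}=L^2(\mathbb R^2)$ be the space of the two vertices $\circ ijk$ and $\bullet ijk$. The three moves (2.1) together use each of the eight vertices once, both before and after. They define an operator on $W^{\otimes4}$:

$$B=T\otimes Q\otimes\bar T=M\,\varphi(g_1)\varphi(g_2)\varphi(g_3)\varphi(g_4)\,\psi(x).\tag{4.2}$$

Here $M$ is the product of the four linear flips, and the five arguments commute:

$$\begin{aligned}
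&g_1=q^\circ_{123}-p^\circ_{123}+p^\circ_{134},&&g_2=q^\bullet_{124}-q^\bullet_{234}+p^\bullet_{234},\\
&g_3=q^\circ_{124}-p^\circ_{124}-q^\bullet_{134}+p^\bullet_{134},&&g_4=q^\bullet_{123}+p^\circ_{234},
\end{aligned}$$

$$x=q^\circ_{124}-q^\circ_{234}+p^\circ_{234}-q^\bullet_{123}+p^\bullet_{123}-p^\bullet_{134}.$$

Let $L_{ijk}$ be the $6\times6$ matrix, indexed by pairs in $\{1,2,3,4\}$, that acts on the coordinates $(ij,ik,jk)$ by

$$\begin{pmatrix}0&e^{-q^\bullet_{ijk}}&0\\ e^{q^\circ_{ijk}}&0&e^{p^\circ_{ijk}}\\ 0&e^{-p^\bullet_{ijk}}&0\end{pmatrix}$$

and fixes the other three.

**Theorem 3.** *For all $\varphi,\psi$ satisfying (2.2), the unitary operator (4.2) solves (1.2). The classical map solves (1.2) and satisfies the local tetrahedron equation*

$$L_{234}L_{134}L_{124}L_{123}=L'_{123}L'_{124}L'_{134}L'_{234}.\tag{4.3}$$

**Proof.** Split the twenty vertices into four groups:

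1. $\circ123,\circ134,\circ145$;
2. $\bullet123,\bullet134,\bullet145,\circ124,\circ135,\circ234,\circ245$;
3. $\circ125,\circ235,\circ345,\bullet124,\bullet135,\bullet234,\bullet245$;
4. $\bullet125,\bullet235,\bullet345$.

Following the vertices through (2.1), we find that every move stays within one group:

| group | left side of (1.2) | right side of (1.2) |
|---|---|---|
| 1 | $T_{1234},T_{1245},T_{2345}$ | $T_{1345},T_{1235}$ |
| 2 | $Q_{1234},T_{1235},Q_{1245},T_{1345},Q_{2345}$ | $T_{2345},Q_{1345},T_{1245},Q_{1235},T_{1234}$ |
| 3 | $\bar T_{1234},Q_{1235},\bar T_{1245},Q_{1345},\bar T_{2345}$ | $Q_{2345},\bar T_{1345},Q_{1245},\bar T_{1235},Q_{1234}$ |
| 4 | $\bar T_{1235},\bar T_{1345}$ | $\bar T_{2345},\bar T_{1245},\bar T_{1234}$ |

The rows are $P_0$, relation (3.1), the mirror of (3.1), and the mirror of $P_0$. This proves (1.2).

The left side of (4.3) is the path matrix of three disjoint networks, namely the left sides of (2.1). They map the coordinates $(12,23,34)$ to $14$, the coordinate $14$ to $(12,23,34)$, and $(13,24)$ to $(13,24)$. The right side is the path matrix of the right sides of (2.1). Lemma 1(c) gives the equality. ∎

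**Remark.** The solutions of (1.2) in [SBBMS, KS] are products of two-site operators and a permutation, so each outgoing site depends on two incoming ones. Here $x$ involves all four sites. In the classical map each of $q'^{\,\circ}_{123}$, $p'^{\,\bullet}_{124}$, $q'^{\,\circ}_{134}$, $q'^{\,\bullet}_{234}$ contains a term $\pm\frac12\log(1+e^x)$. Every outgoing site therefore depends on all four incoming ones.

### 4.3 Quivers for simple Lie groups

The part of the proof that concerns flips used only three relations: cancellation of a flip with its inverse, commutation of disjoint flips, and the pentagons of Lemma 2. Each row of that lemma is the cycle of five triangulations of a pentagon in the conjugate surface.

Hence the flips attached to a closed sequence of moves return the triangulation to itself, up to isotopy. Any transformations assigned to flips and obeying these three relations satisfy the analogues of (1.1) and (1.2). No ten-term relation has to be imposed, in contrast with [KS].

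Let $\mathsf G$ be a split simple adjoint group. Take a triangulated surface with marked boundary points, and choose in each triangle a vertex and a reduced word for the longest element of the Weyl group. To these data Goncharov and Shen [GS] attach a seed, amalgamated from seeds of the triangles. It gives a cluster Poisson chart on their moduli space $\mathscr P_{\mathsf G,S}$ of local systems. They prove that any two such charts are related by a cluster transformation.

In each triangle of the conjugate surface we choose the smallest strand and one fixed word.

**Corollary.** *For every $\mathsf G$ and every block, the braid move acts on the resulting quiver by a cluster transformation which solves (1.1).*

**Proof.** As in Theorem 2, the transformation does not depend on the place where the braid move is made. The two sides of (1.1) are transitions between the same two charts of $\mathscr P_{\mathsf G,S}$. ∎

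For the block $s_1$ the braid move is $(\bar T_{1236},Q_{1235},T_{1234})$, which consists of four flips. For $\mathsf G=PGL_2$ these are four mutations. The quiver has a vertex $c$ at each crossing and a vertex on each segment of a wire. Around a crossing its arrows are $NW\to NE\to c\to NW$ and $SW\to SE\to c\to SW$. We have not found this quiver or its higher rank versions in the literature on (1.1). The four flips form two commuting pairs, which resembles the $O$-double solutions of [KS].

## 5 Discussion

We have lifted the moves of plabic networks to local operators that satisfy all relations between moves. The four-mutation solution of the tetrahedron equation is one instance of this, and a solution of the four-simplex equation is another. The following points remain open.

- The operator (4.1) acts on four canonical pairs per crossing. The operators of [IKSTY] need only one and carry spectral parameters. We have not derived them from (4.1) by reduction.
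- The proof of Theorem 3 splits into four groups of vertices. As for the solutions of [KS], the corresponding four-dimensional lattice model therefore consists of independent three-dimensional layers. We do not obtain interacting layers; see [S] for an approach to that problem.
- Theorem 1 concerns reduced graphs in a disk. Its extension to the torus would represent the discrete flows of cluster integrable systems by products of the local operators (2.6) and (2.7).

## Appendix A. Details on two-moves

Here we show that the pentagon relation leaves almost no freedom in the two-move. A related functional equation is solved in [KS, Proposition 3].

**Proposition.** *Let a real-analytic transformation of corner variables under the move $T$ preserve the Poisson bracket and the weights of paths between legs. Then it is the linear flip (2.5) combined with the map (2.4) for $z=g$ and some function $f$. It satisfies the pentagon relation $P_0$ if and only if*

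$$f=0\qquad\text{or}\qquad f(g)=a^{-1}\log(1+e^{ag}),\quad a\in\mathbb R\setminus\{0\}.$$

**Proof.** The path weights span a three-dimensional space of linear forms on $\mathbb R^4$, whose orthogonal complement is $\mathbb Rg$. After the linear flip is removed, the transformation fixes these forms. It shifts a fourth coordinate by a function commuting with all of them, that is, by a function of $g$. This proves the first claim.

Take $y,z$ as in row $P_0$, and put $t=y+z-f(y)$. Comparing the images of $z$ and $y$ under the two lists gives

$$f(y)+f(t)=f\big(y+f(z)\big),\qquad f(z)=f(t)+f\big(z-f(y)-f(t)\big).\tag{A.1}$$

The listed functions satisfy (A.1), by the computation in Section 2.2 with $Y=e^{ay}$ and $Z=e^{az}$.

Conversely, assume (A.1). If $f'\equiv0$, then $f=0$. If $f'\equiv1$, the first equation gives $f(g)=g$, which violates the second.

In the remaining case put $u=f'(y)$, $v=f'(z)$ and $w=f'(y+f(z))$. Differentiating the first equation in $z$ and in $y$ gives

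$$f'(t)=wv,\qquad u+(1-u)f'(t)=w .$$

Hence $u(1-w)=w(1-u)(1-v)$. For $\rho=f'/(1-f')$ this reads

$$\rho(y)=\rho\big(y+f(z)\big)\big(1-f'(z)\big).$$

Take the logarithmic derivative in $y$. Since $f$ is not constant, $\rho'/\rho$ is a constant $a$. Thus $\rho(y)=Ce^{ay}$ with $C\neq0$. It follows that

$$e^{af(z)}=\frac1{1-f'(z)}=1+Ce^{az},$$

and in particular $a\ne0$. The first equation in (A.1) now becomes $1+CY+CYZ=1+CY+C^2YZ$, so $C=1$. ∎

In the two-move of [GSZ], the new corner $c'_{124,4}$ equals $c_{123,3}+\frac12(c_{123,2}+c_{134,4})$. This is the case $f(g)=g/2$, for which the two sides of the first equation in (A.1) differ by $(y+z)/4$. So that two-move cannot be part of a coherent system, whatever four-move accompanies it.
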